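\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\DeclareMathOperator{\spr}{sp}

\begin{document}

\title{Short Proofs of Sparsity Bounds\\ for\\ Sign Representations of Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a real polynomial whose sign at each point $a$ of an integer grid is
$(-1)^{a_1+\cdots+a_n}$. Basu, Bhatnagar, Gopalan and Lipton proved two lower
bounds on its number of monomials. On $\{0,\ldots,m-1\}^n$, if each variable
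has degree at most $m-1$, then all $m^n$ monomials occur, with alternating
signs. On $\{1,\ldots,m\}^n$, at least $n(m-1)+1$ monomials occur whatever the
degree. Their proofs go by induction on $n$ and rest on the sign patterns of
inverses of generalized Vandermonde matrices.

We prove each theorem in a few lines, with no matrices and no induction on $n$.
The first can be read off from Lagrange's interpolation formula once $X$ is
replaced by $-X$. For the second, we share out the monomials among the
variables and average over each variable so as to cancel its share. Both proofs
work on $A^n$ for any set $A$ of $m$ non-negative reals. The second also raises
the degree-free bound on $\{0,\ldots,m-1\}^n$ from $n(m-2)+1$ to
$2^n+n(m-2)2^{n-1}$, and recovers the same authors' bounds for Threshold of
Ands circuits.
\end{abstract}

\section{Introduction}

Fix a finite set $A$ of numbers. We are interested in polynomials whose signs
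on the grid $A^n$ encode a given function $f:A^n\to\zo$.

\begin{definition}[\cite{MP,ABFR}]
We say that $P\in\R[X_1,\ldots,X_n]$ sign represents $f$ if
$(-1)^{f(a)}P(a)>0$ at all points $a\in A^n$. It weakly represents $f$ if
$(-1)^{f(a)}P(a)\ge 0$ at all of them and $P(a)\neq0$ at one of them at least.
\end{definition}

Lower bounds for such representations are a standard route to lower bounds for
circuits with a threshold gate at the output \cite{ABFR,KP,HP}. The measure
that corresponds to circuit size is the {\em sparsity} $\spr(P)$, the number of
monomials with a non-zero coefficient in $P$. The basic example is parity, the
function $a_1+\cdots+a_n \bmod 2$. Its sparsity on general grids was studied by
Basu, Bhatnagar, Gopalan and Lipton \cite{BBGL}, and the purpose of this paper
is to simplify their proofs.

\subsection{Our Results}

We give new, self-contained proofs of the two main theorems of \cite{BBGL},
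whose numbering we take from the arXiv version.
\begin{itemize}
\item \cite[Theorem 3.5]{BBGL}. Suppose $P$ sign represents parity on
$\{0,\ldots,m-1\}^n$ and has degree at most $m-1$ in each variable. Then
$\spr(P)=m^n$, and the coefficient of $X_1^{d_1}\cdots X_n^{d_n}$ has sign
$(-1)^{d_1+\cdots+d_n}$. This is Theorem \ref{low} below.
\item \cite[Theorem 5.1]{BBGL}. Suppose $P$, of any degree, sign represents
parity on $\{1,\ldots,m\}^n$. Then $\spr(P)\ge n(m-1)+1$. This is Theorem
\ref{free} below.
\end{itemize}

The bounds of \cite{BBGL} for weak representations and for circuits follow
from the same two arguments. So do two stronger statements. On
$\{0,\ldots,m-1\}^n$ every sign representation of parity has at least
$2^n+n(m-2)2^{n-1}$ monomials, which is exact for $m=2$ and $m=3$; the bound
stated in \cite{BBGL} for general $m$ is $n(m-2)+1$. Also, if each variable has
degree at most $D$, then the sparsity is at least $((D+1)/(D-m+2))^n$. We do
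not determine the minimum sparsity on $\{1,\ldots,m\}^n$ for $m\ge3$, a
question raised in \cite{BBGL}.

\subsection{Our Techniques}

The proofs in \cite{BBGL} remove one variable at a time. They show that
generalized Vandermonde determinants are positive, deduce the signs in the
inverse matrix, and treat the node $0$ separately. The inverse is then used to
extract sign representations in $n-1$ variables. For the degree-free bound this
gives one inequality for each choice of a submatrix, and the proof ends by
averaging these and optimizing over the number of distinct powers of $X_n$.

We handle all variables at once. For the first theorem, the signs in the
denominators of Lagrange's formula are exactly the signs of parity. The two
cancel, and $P(-X)$ appears as a sum of polynomials with non-negative
coefficients. Even Descartes' rule is not needed.

For the second theorem, any $m-1$ powers of one variable can be cancelled by a
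signed average over $A$. A monomial is a product, so cancelling one of its
factors cancels all of it. Hence $n$ variables can cancel any $n(m-1)$
monomials. But the same signed average of $P$ is positive, so $P$ must have
more monomials than that.

\subsection{Related Work}

The case $A=\zo$ goes back to Minsky and Papert \cite{MP}. Krause and Pudl\'ak
\cite{KP} compared sparsity over $\zo$ and $\{-1,1\}$, and Hansen and Podolskii
\cite{HP} related sparsity over $\{1,2\}$ to depth-two threshold circuits. For
general $m$ we know of no proofs of the two theorems other than those in
\cite{BBGL}.

Our tools are familiar ones. Lagrange interpolation on a grid underlies the
coefficient formula for the Combinatorial Nullstellensatz, due to Schauz
\cite{Sch}, Laso\'n \cite{Las}, and Karasev and Petrov \cite{KaP}. Duality was
applied to sign representations by Aspnes, Beigel, Furst and Rudich
\cite{ABFR}. The closest precedent for our second proof is the argument of
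O'Donnell and Servedio \cite{OS} that threshold degree adds under XOR, which
also takes a product of dual distributions. Lemma \ref{one} is a standard
property of Chebyshev systems \cite{KS}. Its weights, like the coefficients of
the Lagrange polynomials, are essentially entries of the inverse matrices in
\cite{BBGL}. What we add is the way these tools are applied: the factored
identity (\ref{eq:main}), and the sharing of monomials among variables, which
replaces the induction and the counting.

\section{Preliminaries}

From now on $A$ is any set of $m\ge2$ non-negative reals. We write
$X^d=X_1^{d_1}\cdots X_n^{d_n}$, with $0^0=1$, and $\deg_i(P)$ for the degree
of $P$ in $X_i$. Give the elements of $A$ alternating signs, and multiply these
signs over the coordinates:
$$\chi(t)=(-1)^{|\{b\in A\,:\,b<t\}|}\quad (t\in A),\qquad
\chi(a)=\chi(a_1)\cdots\chi(a_n)\quad (a\in A^n).$$

\begin{definition}
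$P$ alternates on $A^n$ if $\chi(a)P(a)>0$ for all $a\in A^n$.
\end{definition}

For $A=\{0,\ldots,m-1\}$ this says that $P$ sign represents parity. For
$A=\{1,\ldots,m\}$ it says that $(-1)^nP$ does, and the factor $(-1)^n$ has no
effect on sparsity.

In Section \ref{sec:free} we use the weakest form of Descartes' rule. We recall
its usual proof.

\begin{lemma}[Descartes]
\label{descartes}
A univariate real polynomial with $k\ge1$ monomials has fewer than $k$ distinct
positive roots.
\end{lemma}
\proof This is clear for $k=1$. For $k>1$, divide by the lowest power of $X$
present and differentiate. This removes one monomial and, by Rolle's theorem,
lowers the number of positive roots by at most one. \qed

\section{Lower Bounds}

\begin{theorem}
\label{low}
Let $P$ alternate on $A^n$, with $\deg_i(P)\le m-1$ for all $i$. Then for every
$d\in\{0,\ldots,m-1\}^n$ the coefficient of $X^d$ is non-zero and has sign
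$(-1)^{d_1+\cdots+d_n}$. In particular $\spr(P)=m^n$.
\end{theorem}
\proof Since $\deg_i(P)\le m-1$, Lagrange interpolation in each variable gives
$$P(X_1,\ldots,X_n)=\sum_{a\in A^n}P(a)\prod_{i=1}^n\ \prod_{b\in
A\setminus\{a_i\}}\frac{X_i-b}{a_i-b}.$$
Replace each $X_i$ by $-X_i$. The fraction becomes $(X_i+b)/(b-a_i)$, and its
denominator is negative exactly when $b<a_i$. Hence
\begin{equation}
\label{eq:main}
P(-X_1,\ldots,-X_n)=\sum_{a\in A^n}\chi(a)P(a)\prod_{i=1}^n\ \prod_{b\in
A\setminus\{a_i\}}\frac{X_i+b}{|b-a_i|}.
\end{equation}
Every summand has non-negative coefficients, because $\chi(a)P(a)>0$ and
$b\ge0$. In the summand with $a_1=\cdots=a_n=\min A$ every $b$ is positive, so
all $m^n$ coefficients of that summand are positive. Therefore all $m^n$
coefficients of $P(-X_1,\ldots,-X_n)$ are positive. \qed

\subsection{Weak Representations}

The same identity covers the weak case.

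\begin{corollary}
Suppose $\chi P$ is non-negative and not identically zero on $A^n$, and
$\deg_i(P)\le m-1$ for all $i$. Then $\spr(P)\ge(m-1)^n$. If $0\notin A$, then
$\spr(P)=m^n$.
\end{corollary}
\proof The summands of (\ref{eq:main}) still have non-negative coefficients.
Take one with $P(a)\ne0$. At most one $b$ is zero, so
$\prod_{b\ne a_i}(X_i+b)$ has positive coefficients on
$X_i,\ldots,X_i^{m-1}$. If $0\notin A$, its constant term is positive too.
\qed

This gives Theorem 3.11 and Corollary 3.13 of \cite{BBGL}. (The former is
printed with $m^n$, but the bound proved there, and shown there to be optimal,
is $(m-1)^n$.)

\section{Upper Bounds}

Higher degree allows far fewer monomials. The two examples here show when the
bounds of the next section are attained, and are not used in their proofs. The
first is the construction of \cite[Theorem 4.1]{BBGL}, stated for any geometric
progression.

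\begin{proposition}
\label{geo}
If $A=\{u,ur,\ldots,ur^{m-1}\}$ with $u>0$ and $r>1$, then some $P$ with
$\spr(P)\le n(m-1)+1$ alternates on $A^n$.
\end{proposition}
\proof Take $P=\prod_{j=1}^{n(m-1)}(u^nr^{j-1/2}-X_1\cdots X_n)$. At the point
with coordinates $ur^{k_i}$, no factor is zero and exactly $k_1+\cdots+k_n$
factors are negative. \qed

\begin{proposition}
\label{three}
If $A=\{0,u,v\}$ with $0<u<v$, then some $P$ with $\spr(P)\le 2^n+n2^{n-1}$
alternates on $A^n$.
\end{proposition}
\proof For $S\subseteq[n]$, Proposition \ref{geo} gives a polynomial $R_S$ in
the variables indexed by $S$ that alternates on $\{u,v\}^S$ and has at most
$|S|+1$ monomials; take $R_\emptyset=1$. Put
$P=\sum_S(-N)^{|S|}R_S\prod_{i\in S}X_i$. At a point $a$ whose non-zero
coordinates form the set $T$, only the terms with $S\subseteq T$ survive, and
for large $N$ the term $S=T$ dominates. If $k$ coordinates of $a$ equal $v$,
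this term has sign $(-1)^{|T|+k}=\chi(a)$. Finally,
$\sum_S(|S|+1)=2^n+n2^{n-1}$. \qed

\section{Lower Bounds without Degree Restrictions}
\label{sec:free}

We first cancel $m-1$ powers of a single variable.

\begin{lemma}
\label{one}
For any set $F$ of at most $m-1$ non-negative integers, there is a probability
distribution $\mu$ on $A$ with $\E_{t\sim\mu}[\chi(t)t^e]=0$ for all $e\in F$.
\end{lemma}
\proof The claim is that the origin lies in the convex hull of the vectors
$(\chi(t)t^e)_{e\in F}$, for $t\in A$. If it does not, a separating hyperplane
gives reals $c_e$ with $\chi(t)\sum_{e\in F}c_et^e>0$ for all $t\in A$. Then
$\sum_{e\in F}c_eX^e$ has a root strictly between any two consecutive elements
of $A$. It thus has $m-1$ positive roots and at most $m-1$ monomials,
contradicting Lemma \ref{descartes}. \qed

\begin{lemma}
\label{avoid}
Let $P=\sum_dc_dX^d$ alternate on $A^n$, and let $F_1,\ldots,F_n$ be sets of at
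most $m-1$ exponents each. Then $P$ has a monomial $X^d$ with $d_i\notin F_i$
for all $i$.
\end{lemma}
\proof Draw $a_1,\ldots,a_n$ independently, with $a_i$ from the distribution
that Lemma \ref{one} gives for $F_i$. Then
\begin{equation}
\label{eq:product}
0\ <\ \E[\chi(a)P(a)]\ =\ \sum_dc_d\prod_{i=1}^n\E[\chi(a_i)a_i^{d_i}].
\end{equation}
So some term on the right is non-zero, and for that term no $d_i$ lies in
$F_i$. \qed

\begin{theorem}
\label{free}
If $P$ alternates on $A^n$, then $\spr(P)\ge n(m-1)+1$.
\end{theorem}
\proof Otherwise, split the monomials of $P$ into $n$ groups of size at most
$m-1$. Let $F_i$ be the set of exponents of $X_i$ in the $i$th group. Every
monomial $X^d$ of $P$ then has $d_i\in F_i$ for some $i$, contradicting Lemma
\ref{avoid}. \qed

By Proposition \ref{geo}, the bound is exact for geometric progressions, and so
for every set of two positive numbers. Other choices of the sets $F_i$ give two
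further bounds.

\begin{corollary}
If $0\in A$ and $P$ alternates on $A^n$, then $\spr(P)\ge2^n+n(m-2)2^{n-1}$.
\end{corollary}
\proof We show that for each $S\subseteq[n]$, at least $|S|(m-2)+1$ monomials
of $P$ involve exactly the variables indexed by $S$. Summing over $S$ gives the
bound. For $S=\emptyset$, use $P(0,\ldots,0)>0$. For $S\ne\emptyset$, set the
other variables to $0$, which leaves a polynomial alternating on $A^S$. If at
most $|S|(m-2)$ of its monomials involve all of $S$, split those into groups of
size at most $m-2$, one for each $i\in S$. Let $F_i$ consist of $0$ and the
exponents of $X_i$ in the $i$th group. Every monomial now has $d_i\in F_i$ for
some $i\in S$, contradicting Lemma \ref{avoid}. \qed

This is exact for $m=2$ by multilinear interpolation, and for $m=3$ by
Proposition \ref{three}.

\begin{corollary}
Let $D\ge m-1$. If $P$ alternates on $A^n$ and $\deg_i(P)\le D$ for all $i$,
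then $\spr(P)\ge\left(\frac{D+1}{D-m+2}\right)^n$.
\end{corollary}
\proof Choose the $F_i$ independently and uniformly among the $(m-1)$-element
subsets of $\{0,\ldots,D\}$. A given monomial has $d_i\notin F_i$ for all $i$
with probability $\left(\frac{D-m+2}{D+1}\right)^n$. By Lemma \ref{avoid} there
is always at least one such monomial. Now take expectations. \qed

\section{Circuit Lower Bounds}

A Threshold of Ands circuit of size $s$ for a Boolean function $f$ is a sign
representation $\sum_{k=1}^sc_kT_k$ of $f$ in which each $T_k$ is a product of
literals $X_j$ or $1-X_j$ on distinct variables. As in \cite[Lemma 6.4]{BBGL},
a constant term counts towards $s$. The inner product function is
$\sum_{i=1}^nx_iy_i\bmod2$. The distributions in the next proof correspond to
the substitutions and differences used in \cite{BBGL}; we only replace their
inductions by one expectation.

\begin{theorem}[{\cite[Theorems 6.5 and 6.8]{BBGL}}]
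Threshold of Ands circuits need size at least $(3/2)^n$ for parity on $\zo^n$,
and at least $2^n$ for inner product on $\zo^n\times\zo^n$.
\end{theorem}
\proof Split the input into $n$ blocks $z_i$, with $z_i=x_i$ for parity and
$z_i=(x_i,y_i)$ for inner product. Then $(-1)^f=\prod_i\sigma(z_i)$, where
$\sigma$ is $(-1)^x$ or $(-1)^{xy}$ respectively, and
$T_k=\prod_ig_{k,i}(z_i)$ for conjunctions $g_{k,i}$. Say that a distribution
$\mu$ on one block {\em cancels} $g$ if $\E_\mu[\sigma g]=0$. As in
(\ref{eq:product}), for any $\mu_1,\ldots,\mu_n$ there is a $k$ such that no
$\mu_i$ cancels $g_{k,i}$. Suppose we can choose $\mu$ at random so that each
conjunction escapes cancellation with probability at most $p$. Choosing the
$\mu_i$ independently in this way gives $sp^n\ge1$.

For parity, the uniform distributions on $\{0\}$, $\{1\}$ and $\{0,1\}$ cancel
$X$, $1-X$ and $1$ respectively. So we may take $p=2/3$.

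For inner product, the uniform distributions on $\{01\}$, $\{01,11\}$, $\{10\}$
and $\{10,11\}$ cancel $g$ when, respectively,
$$g(01)=0,\qquad g(01)=g(11),\qquad g(10)=0,\qquad g(10)=g(11).$$
If $g(11)=1$, then one of the first two conditions and one of the last two
hold. If $g(11)=0$, then $g$ contains a literal, so $g(01)=0$ or $g(10)=0$, and
again two conditions hold. So we may take $p=1/2$. \qed

\end{document}
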